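# The rate–distortion function of the binary Markov source has no finite formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1970 Gray found the Hamming rate–distortion function of the binary symmetric Markov source below a critical distortion $D_c$. Finding a formula above $D_c$ has remained open. We prove that no finite formula exists, in a sense that covers closed forms in exponentials and logarithms, implicit and parametric formulas, and finite-letter information-theoretic expressions with bounded alphabets. The obstruction is an infinite staircase of integer exponents in the gap to the Shannon lower bound. We also show that, for each fixed source, this gap is $\exp(-\Theta((D-D_c)^{-1/2}))$ just above $D_c$.

## 1. Introduction

Let $X_1,X_2,\ldots$ be the stationary Markov chain on $\{\pm1\}$ that changes sign with probability $p\in(0,1/2)$. Write $d$ for Hamming distance and $h$ for binary entropy. Logarithms are natural. The rate–distortion function is

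$$R(p,D)=\lim_{n\to\infty}R_n(p,D),\qquad R_n(p,D)=\frac1n\min_{\mathbb E d(X^n,Y^n)\le nD}I(X^n;Y^n).$$

The Shannon lower bound states that

$$\Delta(p,D):=R(p,D)-h(p)+h(D)\ge0\qquad(0\le D\le 1/2).$$

### Previous results

Gray [1] proved that $\Delta=0$ for

$$D\le D_c(p)=\tfrac12\Big(1-\sqrt{1-p^2/(1-p)^2}\Big).$$

Above $D_c$ only bounds are known. Wyner and Ziv [2] give

$$0\le R_n-R\le(\log2-h(p))/n. \tag{1}$$

Berger [3] and Jalali and Weissman [4] obtained further upper and lower bounds. Recently Krishnamachari [5] solved the block problems for $n\le4$ at every distortion. To my knowledge, neither the existence of a formula for $R$ nor the order of $\log\Delta$ near $D_c$ had been determined.

For capacities of finite-state channels, Agarwal [6] excluded certain finite-letter formulas using uncomputability. That method cannot apply here, because (1) makes $R$ computable.

### New results

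Call a set *definable* if it is described by a first-order formula over the reals using real constants, $+$, $\times$, $<$, $\exp$, and analytic functions restricted to compact boxes. A partial function is definable if its graph is.

Definable functions include roots and logarithms. They are closed under composition, finite case distinctions, implicit and parametric definitions, and suprema and infima over finitely many real variables. In particular, they include every optimization of entropies and mutual informations of a fixed number of random variables on fixed finite alphabets, subject to polynomial or entropy constraints.

**Theorem 1 (no finite formula).** The function $R(p,D)$ is not definable. More strongly, let $\Phi(c,D)$ be a definable partial function, with $c\in\mathbb R^m$. There is $p_0<1/2$ such that, for every $p\in(p_0,1/2)$ and every $c$, the functions $\Phi(c,\cdot)$ and $R(p,\cdot)$ do not coincide on $(D_c(p),1/2)$.

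Thus a formula fails even if its constants may depend on $p$ in an arbitrary way. Theorem 1 follows from the next result.

**Theorem 2 (an infinite staircase).** There are numbers $\infty=a_1\ge a_2\ge\cdots$ with

$$\tfrac12\sec\frac1{5k+10}\ \le\ a_k\ \le\ \tfrac12\sec\frac\pi k\qquad(k\ge3)$$

such that, for each $k\ge2$ and each fixed $a$ with $a_k<a<a_{k-1}$,

$$\Delta\Big(\frac{1-t}2,\ \frac{1-\sqrt t/a}2\Big)=\Theta(t^k)\qquad(t\downarrow0).$$

The thresholds $a_k$ exceed $1/2$ and converge to it, so infinitely many of them are distinct.

**Theorem 3 (the singularity at Gray's threshold).** For each $p\in(0,1/2)$ there are $c,C>0$ such that, for all small $\eta>0$,

$$e^{-C/\sqrt\eta}\le\Delta(p,D_c+\eta)\le e^{-c/\sqrt\eta}.$$

In particular, no convergent power series or Puiseux series in $D-D_c$ represents $R$ to the right of $D_c$.

**Scope.** Theorem 1 does not exclude infinite series, formulas with integer variables, or auxiliary random variables of unbounded cardinality. The last of these can encode all of arithmetic [7]. It also leaves open whether $R(p,\cdot)$ is definable for an individual $p$, by a formula specific to that $p$.

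### Method

The plan resembles the distance-based approach to counterfactual causality of Parreaux, Piribauer and Baier [8]. They find closest alternatives under Hamming distance by arranging a system in layers along a reference word and weighting each layer by agreement with that word. They explain a failing strategy through a minimal change that repairs it.

We use a similar layered graph, with sums over paths in place of minima. The failing object is the reproduction law that would attain the Shannon lower bound, which takes negative values above $D_c$. The graph traces the failure to long alternating runs. We repair it by changing only high-degree moments. The lowest degree that must change is the exponent in Theorem 2.

No theorem of [8] is needed. Testing the Shannon lower bound by the positivity of matrix products goes back to Gray [1]. Our limiting moment problem is related to Shearer's threshold [9] and to realizability of point processes [10]. Adding a parity function to preserve low-degree moments is a standard device from limited independence.

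## 2. The gap as a distance to the closest admissible law

For a function $f$ on $\{\pm1\}^n$, let $\langle f\rangle$ be its uniform average. Put $y_S=\prod_{i\in S}y_i$ and $\hat f(S)=\langle fy_S\rangle$. We call $|S|$ the *degree* of this coefficient. A *density* is a function $f\ge0$ with $\langle f\rangle=1$. We identify densities with probability laws.

For $0<\rho<1$, let $T_\rho$ be the operator that multiplies $\hat f(S)$ by $\rho^{|S|}$. Equivalently,

$$T_\rho f(x)=\Big\langle f(y)\prod_i(1+\rho x_iy_i)\Big\rangle_y.$$

On laws, it flips each coordinate independently with probability $\delta=(1-\rho)/2$.

Throughout, $t=1-2p$. The density of $X^n$ is

$$m_n^t(x)=\prod_{i=1}^{n-1}(1+tx_ix_{i+1}).$$

Define

$$F_n(t,\rho)=\min_{\nu\text{ a density}}\mathrm{KL}(m_n^t\,\|\,T_\rho\nu).$$

Taking $\nu=1$ gives $F_n\le n\log2$. Since $T_{\rho r}=T_\rho T_r$, the function $F_n$ is nonincreasing in $\rho$.

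The next lemma is the standard Lagrangian form of the rate–distortion problem. Write $\mathrm{kl}$ for binary relative entropy.

**Lemma 4.** The limit $F=\lim F_n/n$ exists, and $F\ge F_n/n$ for every $n$. For $0<\delta<1/2$,

$$F(t,1-2\delta)=\min_{0\le D\le1/2}\big[\Delta(p,D)+\mathrm{kl}(D\|\delta)\big]. \tag{2}$$

*Proof.* Let $\rho=1-2\delta$ and $B(x|y)=\delta^{d(x,y)}(1-\delta)^{n-d(x,y)}$. Let $P$ range over joint laws of $(X,Y)$ with $X\sim m_n^t$. Let $\nu B$ be the joint law in which $Y\sim\nu$ and $X\sim B(\cdot|Y)$. The chain rule, applied in both orders, gives

$$\begin{aligned}\mathrm{KL}(P\|\nu B)&=\mathrm{KL}(m_n^t\|T_\rho\nu)+\mathbb E\,\mathrm{KL}\big(P_{Y|X}\|(\nu B)_{Y|X}\big)\\&=\mathrm{KL}(P_Y\|\nu)-H(X|Y)-\mathbb E\log B(X|Y).\end{aligned}$$

Minimizing over $P$ and $\nu$ yields

$$F_n=\min_P\big[-H(X|Y)-\mathbb E\log B(X|Y)\big].$$

Conditional entropy is subadditive over blocks and $\log B$ is additive. Hence $F_{n+n'}\ge F_n+F_{n'}$, which proves the first two claims.

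With $\kappa=\log((1-\delta)/\delta)$, the last display also gives

$$F_n/n=\min_{0\le D\le1/2}[R_n(p,D)+\kappa D]-H(X^n)/n-\log(1-\delta).$$

Let $n\to\infty$, using the uniform convergence (1). Since $\kappa D-\log(1-\delta)=h(D)+\mathrm{kl}(D\|\delta)$, we obtain (2). ∎

**Lemma 5.** For $0<D<1/2$ we have $\Delta(p,D)\ge F(t,1-2D)$. If $0<\omega\le D/4$, $D+\omega<1/2$, and $F(t,1-2D-2\omega)\le\omega^2$, then $\Delta(p,D)\le9\omega^2/D$.

*Proof.* The first claim follows from (2) with $\delta=D$.

For the second, let $D_\pm$ be minimizers in (2) for $\delta=D\pm\omega$. By monotonicity of $F$, both minima are at most $\omega^2$. Both terms in (2) are nonnegative. Thus $\Delta(p,D_\pm)\le\omega^2$, and Pinsker's inequality gives $|D_\pm-(D\pm\omega)|\le\omega$. Consequently

$$D-2\omega\le D_-\le D\le D_+\le D+2\omega.$$

On $[D_-,D_+]\subseteq[D/2,1/2]$, the convex function $R$ lies below its chord. There $|h''|\le4/D$, so $h$ exceeds its chord by at most $(4/D)(4\omega)^2/8$. Hence $\Delta(p,D)\le\omega^2+8\omega^2/D\le 9\omega^2/D$. ∎

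**Lemma 6.** Suppose that $T_\rho Q=m_n^t$, and that $g\ge0$ satisfies $\langle Qg\rangle\le-\varepsilon<0$. Then

$$F(t,\rho)\ge\frac{\varepsilon^2}{2n\,\|T_\rho^{-1}g\|_\infty^2}.$$

*Proof.* The operator $T_\rho$ is self-adjoint. So for every density $\nu$,

$$\varepsilon\le\langle(\nu-Q)g\rangle=\langle(T_\rho\nu-m_n^t)\,T_\rho^{-1}g\rangle\le\langle|T_\rho\nu-m_n^t|\rangle\,\|T_\rho^{-1}g\|_\infty.$$

Apply Pinsker's inequality and $F\ge F_n/n$. ∎

## 3. The layered graph and its repair

Let $0\le t<1$ and $a>0$. We keep $p=(1-t)/2$, including when $t=0$. Consider a graph with layers $0,\ldots,n$, each with vertices $\pm1$. Given a reference word $y$, the edge from $s$ in layer $i-1$ to $s'$ in layer $i$ has weight

$$w(s,s';y_i)=1+tss'+ay_i(s+s').$$

For independent uniform signs $s_0,\ldots,s_n$, define

$$Q_n^{t,a}(y)=\mathbb E_s\prod_{i=1}^n w(s_{i-1},s_i;y_i).$$

Let $W_n^{t,a}(s,s';y)$ be the same expectation conditioned on $s_0=s$ and $s_n=s'$.

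In both functions, the coefficient of $y_S$ is $a^{|S|}$ times a polynomial in $t$. Therefore

$$T_\rho W_n^{t,a}=W_n^{t,\rho a},\qquad T_\rho Q_n^{t,a}=Q_n^{t,\rho a}. \tag{3}$$

When $a=\sqrt t$, the edge weight factors as $(1+\sqrt t\,sy_i)(1+\sqrt t\,s'y_i)$. Averaging over the interior signs gives

$$W_n^{t,\sqrt t}(s,s';x)=(1+\sqrt t\,sx_1)(1+\sqrt t\,s'x_n)\,m_n^t(x). \tag{4}$$

So $Q_n^{t,\sqrt t}=m_n^t$, and

$$T_\rho Q_n^{t,a}=m_n^t\qquad\text{when }\rho=\sqrt t/a. \tag{5}$$

For $S=\{i_1<\cdots<i_{2j}\}$, put $e(S)=\sum_{l=1}^j(i_{2l}-i_{2l-1}-1)$. The chain has $\mathbb E X_S=t^{|S|/2+e(S)}$, and its odd moments vanish. Comparing at $a=\sqrt t$ gives, for all $a$ and $t$,

$$\hat Q_n^{t,a}(S)=\begin{cases}a^{|S|}t^{e(S)}&|S|\text{ even},\\0&|S|\text{ odd},\end{cases} \tag{6}$$

where $0^0=1$. In particular $\langle Q_n^{t,a}\rangle=1$.

Call a word *alternating* if all its adjacent letters differ.

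**Lemma 7.** Let $a>(1+t)/2$, and define $\theta\in(0,\pi/2)$ by

$$\tan\theta=\frac{\sqrt{4a^2-(1+t)^2}}{1-t}. \tag{7}$$

(i) If $n=\lceil\pi/\theta\rceil$ and $y$ is alternating, then $Q_n^{t,a}(y)\le-p^n$.

(ii) Let $N\ge2$ be even with $N\theta\le1/5$, and put $\chi(y)=(-1)^{N/2}y_1\cdots y_N$. Then, for all $s,s',y$,

$$\widetilde W(s,s';y):=W_N^{t,a}(s,s';y)+\tfrac12p^N\chi(y)\ge0.$$

*Proof.* Put

$$\beta=\frac{2a+1+t}{1-t},\quad\gamma=\frac{2a-1-t}{1-t},\quad G=\begin{pmatrix}\beta&1\\1&-\gamma\end{pmatrix},\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Then $\gamma>0$, $\beta-\gamma\ge2$, and $\beta\gamma=\tan^2\theta$.

The matrix $w(\cdot,\cdot;y_i)/(1-t)$ equals $G$ if $y_i=1$ and $JGJ$ if $y_i=-1$. Let $M(y)$ be the ordered product of these matrices. Then $W_n^{t,a}=2p^nM(y)$, and $Q_n^{t,a}(y)$ is $p^n/2$ times the sum of the entries of $M(y)$.

Split $y$ into maximal alternating runs, of lengths $n_1,\ldots,n_r$. Up to swapping rows or columns,

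$$M(y)=H_{n_1}\cdots H_{n_r},\qquad H_\ell=G(JG)^{\ell-1}=J(JG)^\ell.$$

Since $(JG-I)^2=-\tan^2\theta\cdot I$, de Moivre's formula gives

$$H_\ell=\sec^\ell\theta\begin{pmatrix}\beta\sin(\ell\theta)/\tan\theta&\cos(\ell\theta)\\ \cos(\ell\theta)&-\gamma\sin(\ell\theta)/\tan\theta\end{pmatrix}.$$

(i) Here $\pi\le n\theta<\pi+\theta$, so $\sin n\theta\le0$ and $\cos n\theta\le-\cos\theta$. The entries of $H_n$ sum to

$$\sec^n\theta\,\big[2\cos n\theta+(\beta-\gamma)\sin(n\theta)/\tan\theta\big]\le-2.$$

(ii) For $1\le\ell\le N$, write

$$H_\ell=c_\ell K_\ell,\qquad c_\ell=\frac{\cos\ell\theta}{\cos^\ell\theta},\qquad K_\ell=\begin{pmatrix}b_\ell&1\\1&-e_\ell\end{pmatrix}.$$

We have $b_\ell=\beta\tan(\ell\theta)/\tan\theta\ge2$. Since $\gamma\le\tan\theta$, we also have $0\le e_\ell\le\tan(1/5)<1/4$. The inequality $\cos(u+v)\le\cos u\cos v$ on $[0,\pi/2]^2$ gives $c_\ell\le1$ and

$$c_{n_1}\cdots c_{n_r}\ge\cos N\theta\ge1/2.$$

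If $r=1$, then $\chi(y)=1$ and every entry of $M(y)$ is at least $-1/4$.

Suppose $r\ge2$. Call a row $(u,v)$ *good* if $v\ge1$ and $u\ge3v/2$. For $b,b'\ge2$ and $e,e'\in[0,1/4]$, both rows of

$$\begin{pmatrix}b&1\\1&-e\end{pmatrix}\begin{pmatrix}b'&1\\1&-e'\end{pmatrix}=\begin{pmatrix}bb'+1&b-e'\\b'-e&1+ee'\end{pmatrix}$$

are good. Multiplication by another such matrix sends a good row $(u,v)$ to $(bu+v,\,u-ev)$, which is again good. Hence every entry of $K_{n_1}\cdots K_{n_r}$ is at least $1$, and every entry of $M(y)$ is at least $1/2$.

In both cases, adding $\chi(y)/4$ to any entry of $M(y)$ gives a nonnegative number. Multiply by $2p^N$. ∎

**Lemma 8 (repair).** Assume the hypotheses of Lemma 7(ii). Split $y\in\{\pm1\}^{jN}$ into consecutive blocks $y^{(1)},\ldots,y^{(j)}$ of length $N$. For independent uniform signs $s_0,\ldots,s_j$, put

$$\nu(y)=\mathbb E_s\prod_{i=1}^j\widetilde W(s_{i-1},s_i;y^{(i)}).$$

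Then $\nu$ is a density, and $\hat\nu(S)=\hat Q_{jN}^{t,a}(S)$ whenever $|S|<N$.

*Proof.* Lemma 7 gives $\nu\ge0$. Expand the product. The term containing no $\chi$ is $Q_{jN}^{t,a}$. Every other term is the full parity of some block times a function of the other blocks, so its coefficients of degree below $N$ vanish. Taking $S=\varnothing$ gives $\langle\nu\rangle=1$. ∎

## 4. Proof of Theorem 3

Fix $p$. For $\delta$ slightly above $D_c$, put $\rho=1-2\delta$ and $a=\sqrt t/\rho$. Gray's threshold satisfies $1-2D_c=2\sqrt t/(1+t)$. Thus $\delta>D_c$ is equivalent to $a>(1+t)/2$, and (7) gives

$$\theta=\Theta\big(\sqrt{\delta-D_c}\big).$$

**Lower bound.** Let $y^*$ be alternating of length $n=\lceil\pi/\theta\rceil$, and put $g(y)=\prod_i(1+y_iy_i^*)\ge0$. By Lemma 7(i),

$$\langle Q_n^{t,a}g\rangle=Q_n^{t,a}(y^*)\le-p^n.$$

Also $\|T_\rho^{-1}g\|_\infty\le(2/\rho)^n$. By (5) and Lemmas 5 and 6,

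$$\Delta(p,\delta)\ge\frac{(p\rho/2)^{2n}}{2n}\ge e^{-C/\sqrt{\delta-D_c}}.$$

**Upper bound.** Let $N$ be the largest even integer with $N\theta\le1/5$, and take $\nu$ from Lemma 8. By (3),

$$T_\rho\widetilde W=W_N^{t,\sqrt t}+\tfrac12(p\rho)^N\chi.$$

By (4), $W_N^{t,\sqrt t}\ge(1-\sqrt t)^2(2p)^N$. So, pointwise,

$$T_\rho\widetilde W\ge(1-\zeta)W_N^{t,\sqrt t},\qquad\zeta=2^{-N}(1-\sqrt t)^{-2}.$$

For $\delta$ close to $D_c$ we have $\zeta\le1/2$. Since $T_\rho$ acts separately on the blocks, $T_\rho\nu\ge(1-\zeta)^jm_{jN}^t$. Thus $F_{jN}\le-j\log(1-\zeta)\le2j\zeta$. It follows that

$$F(t,1-2\delta)\le\zeta\le e^{-c'/\sqrt{\delta-D_c}}$$

for some $c'>0$ and all $\delta$ sufficiently close to $D_c$ from above.

Now let $D=D_c+\eta$ and $\omega^2=e^{-c'/\sqrt{2\eta}}$. For small $\eta$ we have $\omega\le\eta$, so $F(t,1-2D-2\omega)\le\omega^2$. Lemma 5 gives $\Delta(p,D)\le9\omega^2/D_c\le e^{-c/\sqrt\eta}$. ∎

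## 5. Proof of Theorem 2

Call $a>0$ *$k$-feasible* if, for every $n$, some density on $\{\pm1\}^n$ has the same coefficients of degree at most $k$ as $Q_n^{0,a}$. By (6), these coefficients do not depend on $n$. Taking marginals, it therefore suffices to find such densities for arbitrarily large $n$.

Let $a_k$ be the supremum of the $k$-feasible numbers. The sequence is nonincreasing. Applying $T_r$ and using (3) shows that every positive number below a $k$-feasible number is $k$-feasible. The uniform density shows that $a_1=\infty$.

At $t=0$, equation (7) reads $2a=\sec\theta$. This gives both bounds on $a_k$.

- Take $\theta=1/(5k+10)$ and the even $N\in\{k+1,k+2\}$. Lemma 8 shows that $a$ is $k$-feasible.
- Take $\theta=\pi/k$ with $k\ge3$. By Lemma 7(i), $Q_k^{0,a}$ has a negative value. A function of $k$ signs is determined by its coefficients of degree at most $k$, so $a$ is not $k$-feasible.

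**Proposition 9.** Fix $k\ge2$ and $a>0$, and let $t\downarrow0$.

(i) If $a>a_k$, then $F(t,\sqrt t/a)=\Omega(t^k)$.

(ii) If $a<a_{k-1}$, then $F(t,\sqrt t/a)=O(t^k)$.

*Proof.* Put $\rho=\sqrt t/a$.

(i) For some $n$, the vector $(\hat Q_n^{0,a}(S))_{|S|\le k}$ lies outside the convex hull of the vectors $(y_S)_{|S|\le k}$, $y\in\{\pm1\}^n$. A separating hyperplane gives a polynomial $g$ of degree at most $k$, nonnegative on the cube, with $\langle Q_n^{0,a}g\rangle<0$.

By continuity there is $\varepsilon>0$ such that $\langle Q_n^{t,a}g\rangle\le-\varepsilon$ for all small $t$. The degree bound gives $\|T_\rho^{-1}g\|_\infty=O(\rho^{-k})$. By (5) and Lemma 6, $F=\Omega(\rho^{2k})=\Omega(t^k)$.

(ii) Fix $a<a'<a''<a_{k-1}$, and set

$$q=(a/a')^2,\qquad r=a'/a'',\qquad u=t/q.$$

Then $q,r\in(0,1)$ are constants and $\rho=\sqrt u/a'$. Implied constants below depend only on $k,a,a',a''$.

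*Step 1: cut the source into short pieces.* Let $\xi_1,\ldots,\xi_{n-1}$ be independent Bernoulli$(q)$ variables. Then

$$m_n^t(x)=\mathbb E_\xi\prod_{i<n}(1+u\xi_ix_ix_{i+1}).$$

Cutting at the zeros of $\xi$ writes the product as a product of densities $m_\ell^u$ on disjoint intervals. On each interval choose a density attaining $F_\ell(u,\rho)$. Multiply these densities and average over $\xi$.

The expected number of intervals of length $\ell$ is at most $nq^{\ell-1}$. Additivity and joint convexity of relative entropy therefore give

$$F(t,\rho)\le\sum_{\ell\ge1}q^{\ell-1}F_\ell(u,\rho). \tag{8}$$

*Step 2: match the low moments exactly.* Let $L=\log^2(1/t)$. We claim that, for small $t$ and every $\ell\le L$, some density $\nu$ on $\{\pm1\}^\ell$ satisfies

$$\hat\nu(S)=\hat Q_\ell^{u,a'}(S)\qquad(|S|<k). \tag{9}$$

Since $a''$ is $(k-1)$-feasible, there is a random word $Z$ with $\mathbb EZ_S=\hat Q_\ell^{0,a''}(S)$ for $|S|<k$. For a word $z$, let $P_z$ be the product law with coordinate means $\mu_i=rz_i$. The mixture $\mathbb E P_Z$ has moments $\hat Q_\ell^{0,a'}(S)$ for $|S|<k$. By (6), the required corrections satisfy

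$$\varepsilon_S:=\hat Q_\ell^{u,a'}(S)-\hat Q_\ell^{0,a'}(S)=O(t),\qquad\varepsilon_\varnothing=0.$$

For $|S|<k$ define

$$\psi_{S,z}(y)=\sum_{U\supseteq S,\ |U|<k}\ \prod_{i\in U\setminus S}(-\mu_i)\prod_{i\in U}\frac{y_i-\mu_i}{1-r^2}.$$

Under $P_z$, the expectation of $y_V\prod_{i\in U}\frac{y_i-\mu_i}{1-r^2}$ is $\prod_{i\in V\setminus U}\mu_i$ if $U\subseteq V$, and is zero otherwise. So for $|V|<k$,

$$\mathbb E_{P_z}[\psi_{S,z}\,y_V]=\sum_{U:\ S\subseteq U\subseteq V}\ \prod_{i\in U\setminus S}(-\mu_i)\prod_{i\in V\setminus U}\mu_i=\mathbf 1_{S=V}.$$

Reweight $P_z$ by the factor $1+\sum_{|S|<k}\varepsilon_S\psi_{S,z}$. This preserves total mass and adds exactly $\varepsilon_V$ to each moment with $|V|<k$.

There are at most $(\ell+1)^k$ sets of size less than $k$, so $|\psi_{S,z}|=O(\ell^k)$. The reweighting factor is thus $1+O(t\ell^{2k})$. For small $t$ it is positive, uniformly in $y$, $z$ and $\ell\le L$. Averaging the reweighted laws over $Z$ proves (9).

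*Step 3: bound the divergence.* By (5) and (9), $T_\rho\nu$ and $m_\ell^u$ have equal coefficients of degree below $k$. Put $A=\max(a^{-2},q^{-1})$. Every degree-$j$ coefficient of either function has absolute value at most $(At)^{j/2}$.

For small $t$ and $\ell\le L$, we have $T_\rho\nu\ge(1-\rho)^\ell\ge1/2$ and $A\ell t\le1/2$. Bounding relative entropy by the $\chi^2$-divergence and using Parseval's identity,

$$F_\ell(u,\rho)\le\Big\langle\frac{(m_\ell^u-T_\rho\nu)^2}{T_\rho\nu}\Big\rangle\le8\sum_{j\ge k}\binom\ell j(At)^j\le16(A\ell t)^k.$$

For $\ell>L$ use $F_\ell\le\ell$. Then (8) gives

$$F(t,\rho)\le16(At)^k\sum_{\ell\ge1}\ell^kq^{\ell-1}+\sum_{\ell>L}\ell q^{\ell-1}.$$

The first term is $O(t^k)$. The second is smaller than every power of $t$. ∎

To finish the proof of Theorem 2, let $a_k<a<a_{k-1}$ and $D=(1-\sqrt t/a)/2$. Lemma 5 and Proposition 9(i) give $\Delta=\Omega(t^k)$.

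For the upper bound, fix $b\in(a,a_{k-1})$. By Proposition 9(ii), there is $C>0$ with $F(t,\sqrt t/b)\le Ct^k$ for small $t$. Put $\omega^2=Ct^k$. Since $k\ge2$, we have $\omega=o(\sqrt t)$, so

$$1-2D-2\omega\ge\sqrt t/b$$

for small $t$. Monotonicity gives $F(t,1-2D-2\omega)\le\omega^2$. As $D\to1/2$, Lemma 5 gives $\Delta=O(t^k)$. ∎

## 6. Proof of Theorem 1

The real field with exponentiation and restricted analytic functions is o-minimal [11, 12]. We use the following consequence of cell decomposition [13, Chapter 3].

**Uniform finiteness.** If $\mathcal A\subseteq\mathbb R^j\times\mathbb R$ is definable, there is an integer $M$ such that every fibre $\{a:(z,a)\in\mathcal A\}$ has at most $M$ connected components.

Let $\Phi$ be definable. With $p=(1-t)/2$ and $D=(1-\sqrt t/a)/2$, the partial function

$$E(c,t,a)=\frac{\log\big(\Phi(c,D)-h(p)+h(D)\big)}{\log t}$$

is definable. So is the family of sets

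$$\mathcal A_{c,t,\eta}=\{a:\ E(c,t,a-\eta)-E(c,t,a+\eta)>1/2\},$$

where both values are required to be defined. Let $M$ bound their numbers of components.

For $a>1/2$ that is not a threshold, let $k(a)$ be the unique $k$ with $a_k<a<a_{k-1}$. This integer-valued function is nonincreasing. It is constant between consecutive distinct thresholds and drops by at least one at each finite threshold. By Theorem 2, there are infinitely many distinct thresholds, and they accumulate only at $1/2$.

Choose finite thresholds $b_0>\cdots>b_M$ and non-thresholds $d_i\in(b_i,b_{i-1})$ for $1\le i\le M$. Fix $\eta>0$ so small that each $b_i\pm\eta$ is a non-threshold greater than $1/2$, and no interval $[d_i-\eta,d_i+\eta]$ contains a threshold. Then

$$k(b_i-\eta)-k(b_i+\eta)\ge1,\qquad k(d_i-\eta)=k(d_i+\eta).$$

Consider the finitely many points $a=b_i\pm\eta$ and $a=d_i\pm\eta$. By Theorem 2, there is $t_0\in(0,1)$ such that, for $0<t<t_0$, each of them satisfies

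$$a>\frac{1+t}2,\qquad\Big|\frac{\log\Delta(p,D)}{\log t}-k(a)\Big|<\frac14.$$

The first inequality ensures that $D\in(D_c(p),1/2)$.

Suppose that $\Phi(c,\cdot)=R(p,\cdot)$ on this interval for some $t\in(0,t_0)$ and some $c$. Then $E(c,t,a)=\log\Delta(p,D)/\log t$ at all these points. Hence $\mathcal A_{c,t,\eta}$ contains every $b_i$ and no $d_i$. It has at least $M+1$ components, a contradiction.

This proves the stronger assertion with $p_0=(1-t_0)/2$. If $R$ itself were definable, the choice $\Phi=R$ and $c=p$ would contradict it. ∎

The same proof applies to every o-minimal expansion of the real exponential field. In particular, it applies to the Pfaffian closure [14], which also permits antiderivatives of continuous definable functions of one variable.
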